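# The Price of Fetching: Minimax Regret for Caching in Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online caching in a bipartite network with $n$ users and caches of capacity $C$. Requests are adversarial, and each file fetch costs $\lambda$. For a single cache, a unit fetch price is known to leave the order of the optimal regret unchanged. We show that this fails in networks, and we determine by how much. In the worst case over bounded-degree networks, the minimax value of regret plus fetch cost over $T$ slots is $\tilde\Theta\big((n+n^{5/4}\sqrt\lambda)\sqrt{CT}\big)$. At $\lambda=1$, this matches the regret bound that Paria and Sinha proved for `LeadCache`. We then determine the role of the topology. For fixed $C$, $\lambda\ge1$, and networks whose $v$-vertex pieces have separators of size $O(v^\gamma)$, the rate is $\tilde\Theta(n^{e(\gamma)}\sqrt{\lambda T})$, where $e(\gamma)=\max\{1,\min\{\gamma+\frac12,\,1+\frac\gamma4\}\}$. In particular, unit-price fetching costs only logarithmic factors in every planar network. The upper bounds use multiscale policies. The lower bounds are unconditional and are built from probabilistically checkable proofs of proximity.

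## 1 Introduction

In the Bipartite Caching problem, $n$ users are connected to $m$ caches by a bipartite graph $G$. Each cache stores at most $C$ files from a catalog of $N$. At every slot, a policy fills the caches, and then each user may request one file. A request is a hit if a cache adjacent to the user holds the file.

A good policy should obtain nearly as many hits as the best fixed placement. It should also fetch few files, since a fetch uses the very link that caching is meant to relieve. Paria and Sinha [23] treat these goals separately. For bounded degrees, their `LeadCache` policy has regret $\tilde O(n^{5/4}\sqrt{CT})$, against a lower bound of $\Omega(n\sqrt{CT})$. They bound its fetches only for stochastically regular requests. Mukhopadhyay and Sinha [21] achieve both goals against an adversary for one cache, and they ask for the extension to networks.

We resolve this question for bounded-degree networks. The two goals conflict, and the separators of the network govern the extent of the conflict.

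### 1.1 Problem Formulation

Each cache has between $1$ and $d$ users. User $i$ is adjacent to a set $\partial^+(i)$ of between $1$ and $\Delta$ caches. We treat $d$ and $\Delta$ as constants, so $m=\Theta(n)$.

A configuration is a vector $y\in\{0,1\}^{mN}$ with $\sum_f y^j_f\le C$ for every cache $j$, where $C\le N$. The request $x^i_t\in\{0,1\}^N$ of user $i$ at slot $t$ has at most one nonzero entry. The number of hits is
$$q(x_t,y)=\langle x_t,z(y)\rangle,\qquad z(y)^i_f=\min\Big\{1,\sum_{j\in\partial^+(i)}y^j_f\Big\}.$$

A randomized policy chooses $y_t$ before seeing $x_t$. The caches start empty, and the number of fetches is $F=\sum_{t=1}^T\|(y_t-y_{t-1})^+\|_1$. The adversary is oblivious. For a price $\lambda\ge0$, we study
$$\mathcal R_\lambda(G)=\inf_{\text{policies}}\ \sup_{x_1,\dots,x_T}\Big\{\max_y\sum_{t}q(x_t,y)-\mathbb E\sum_{t}q(x_t,y_t)+\lambda\,\mathbb EF\Big\}.\tag{1}$$
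The *net reward* of a policy is its number of hits minus $\lambda F$.

Throughout, $n$ is sufficiently large and $T\ge(1+\lambda)Cn^2$. Lower bounds assume $N\ge2\Delta C$. The notation $\tilde O$ hides powers of $\log(nNT)$, and $\tilde\Omega$ hides powers of $\log n$.

The *overlap graph* has the caches as its vertices, and joins two caches if they share a user.

**Definition 1.** A network is *$\gamma$-separable* if every $v$-vertex subgraph of its overlap graph has treewidth at most $cv^\gamma$, where $c\ge2$ is a fixed constant.

Every network is $1$-separable. Networks with a planar overlap graph are $\frac12$-separable [18]. If the caches serve balls in $\mathbb R^k$, $k\ge2$, and every point lies in boundedly many balls, the network is $(1-\frac1k)$-separable [20]. We use one standard fact about treewidth: a graph of treewidth $w$ has a set of at most $w+1$ vertices whose removal leaves components of at most half its size.

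## 2 Background and Related Work

The model is due to Shanmugam et al. [24], who showed that the offline placement problem is NP-hard. Regret bounds for it appear in [7, 23], and efficient policies with sublinear $(1-1/e)$-regret appear in [19, 23, 26]. We study exact regret and make no claim of computational efficiency. For one cache with unit fetch price, Daniely and Mansour [9] obtained $\tilde O(C\sqrt T)$. Mukhopadhyay and Sinha [21] obtained $\tilde O(\sqrt{(1+\lambda)CT})$.

There is also a literature on learning with few changes of action [2, 3, 13, 14, 25]. Its lower bounds use adversaries that hold a random signal fixed over an epoch, and so does ours.

We borrow several other ideas.

- Bounding regret through a known request distribution is the approach of [1].
- Recursive combination of online algorithms comes from metrical task systems [4, 8].
- Geometrically growing probabilities, as in Lemma 2, are used in ski rental [16] and in [15].
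- PCPs and locally testable codes have been used to bound the sensitivity of offline approximation algorithms from below [12, 28].
- Subdividing edges to make a code geometrically local appears in [17].

**Why standard approaches fail:** Lazy learning algorithms pay for a complete refill at every change of action. For $\lambda\ge1$, lazy exponential weights gives $\tilde O(n^{3/2}C\sqrt{\lambda T})$. Coupling consecutive Gaussian perturbed leaders gives $\tilde O(n^{5/4}C\sqrt{\lambda T})$. Both bounds have the wrong dependence on $C$, and neither uses the topology.

The known lower bounds for lazy learning charge the same amount for every change. A caching policy, however, can exploit a persistent signal by changing a few files. A lower bound must make all such local changes unprofitable, using only file requests.

## 3 Main Results

**1. The minimax rate with fetch costs.** Let $\Delta\ge2$ and let $d$ be a large enough constant. For every capacity $C$ and every price $\lambda\ge0$,
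$$\sup_G\ \mathcal R_\lambda(G)=\tilde\Theta\Big(\big(n+n^{5/4}\sqrt\lambda\big)\sqrt{CT}\Big).$$
This combines Theorem 1, Proposition 1 and Theorem 3. Each end of the gap in [23] is therefore a minimax rate: the lower end when fetches are free, and the upper end when a fetch costs as much as a miss. The lower bound already holds on the natural network built from any sufficiently good expander.

**2. Two phase transitions.** Fix $C$ and let $\lambda\ge1$. Theorems 1–3 and Proposition 1 show that the supremum of $\mathcal R_\lambda(G)$ over $\gamma$-separable networks is $\tilde\Theta(n^{e(\gamma)}\sqrt{\lambda T})$, where
$$e(\gamma)=\begin{cases}1,&0\le\gamma\le\frac12,\\ \gamma+\frac12,&\frac12\le\gamma\le\frac23,\\ 1+\frac\gamma4,&\frac23\le\gamma\le1.\end{cases}$$
The transitions occur at the separator exponents of the plane and of three-dimensional space. For $\gamma\le\frac12$, the rate holds for each individual network.

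**3. Optimal regret forces many fetches.** On the hard networks, the product of the regret and the number of fetches is $\tilde\Omega(n^{5/2}CT)$ (Corollary 1). Over long horizons, a policy with regret $O(n\sqrt{CT})$ must therefore make $\tilde\Omega(n^{3/2}\sqrt{CT})$ fetches.

## 4 The `BlockCache` Policy

We first reduce to requests drawn from a known, arbitrarily correlated distribution.

**Lemma 1.** Suppose that, for every distribution of $(x_1,\dots,x_T)$, some policy makes the expectation of the expression in braces in (1) at most $\rho$. Then $\mathcal R_\lambda(G)\le\rho$.

This is von Neumann's minimax theorem, since there are finitely many request sequences and finitely many deterministic policies. The policy that it supplies needs no knowledge of any distribution.

We next remove bursts of repeated requests. Set
$$\ell=\max\{1,\lceil\lambda\rceil\},\qquad a=(d+2)\ell,\qquad\theta=d\ell+\lceil2a\ln(aT)\rceil.$$
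Divide time into *periods* of $B=\ell C$ slots. The *thinned* sequence keeps, in each period, only the first $\theta$ requests of each (user, file) pair.

**Lemma 2.** Let $\pi$ be a policy that changes its configuration only between periods. There is a policy $\pi'$ such that, on every request sequence,
$$\mathbb E[\text{misses of }\pi'+\lambda F(\pi')]\le\mathbb E[\text{misses of }\pi\text{ on the thinned sequence}+\lambda F(\pi)]+n.$$

Finally, consider the following *lookahead game*. Nonnegative vectors $\bar X_1,\dots,\bar X_J$ are fixed in advance. In round $\tau$, the policy sees $\bar X_\tau$ and then chooses $y_\tau$. It earns $\langle\bar X_\tau,z(y_\tau)\rangle$ and pays $\lambda$ per fetch. Its initial placement is free.

Let the overlap graph have treewidth at most $w$, where $w\ge1$, and put $W=\min\{n,wC\}$.

**Lemma 3.** In the lookahead game, some policy has expected net reward at least
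$$\max_y\sum_\tau\langle\bar X_\tau,z(y)\rangle-\tilde O\big(\lambda nC\sqrt{WJ}\big).$$

> **Algorithm 1: `BlockCache`, for a known request distribution**
>
> 1. Let $L$ be the least positive multiple of $B$ with $L\ge\lambda C\sqrt W$. Divide time into blocks of $L$ slots.
> 2. Let $X_\tau$ be the vector of thinned request counts in block $\tau$. At the start of the block, compute $\bar X_\tau=\mathbb E[X_\tau\mid\text{past requests}]$.
> 3. Pass $\bar X_\tau$ to the policy of Lemma 3, which returns a base configuration $y_\tau$.
> 4. Serve the block from $y_\tau$, modified as in Lemma 2.

**Theorem 1.** For every network and every $\lambda\ge0$,
$$\mathcal R_\lambda(G)=\tilde O\Big(n\big(1+W^{1/4}\sqrt\lambda\big)\sqrt{CT}\Big).$$

**Proof outline:** Longer blocks make the forecasts less accurate, but they shorten the lookahead game. The choice of $L$ balances these effects. Thinning reduces the forecast error, which yields the optimal dependence on $C$. Lemmas 2 and 3 and Theorem 1 are proved in Sections S2–S4.

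## 5 Bounding the Cost of Fetches with Separators

Theorem 1 gives the exponent $9/8$ for planar networks. A policy that uses a different time scale for each spatial scale does better.

**Theorem 2.** Fix $\gamma\in[\frac12,1)$. For every $\gamma$-separable network and every $\lambda\ge1$,
$$\mathcal R_\lambda(G)=O\Big(C\,n^{\gamma+1/2}\log n\,\sqrt{\lambda T\log(N+1)}\Big).$$

**Proof outline:** A region of $v$ caches has a boundary of $O(v^\gamma)$ caches. We give it blocks of about $\lambda Cv^{1-\gamma}$ slots. Over one block, a mismatched boundary then costs about as much as refilling the region. The region can therefore borrow the policy meant for any other boundary contents, at a cost of $O(\lambda Cv)$ per block. This caps the range of the rewards seen by the next level, and prevents losses from compounding across levels. See Section S5 for the proof.

## 6 A Minimax Lower Bound

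A single-cache argument in the spirit of [7] gives a baseline for all networks. It is proved in Section S6.

**Proposition 1.** Every network has $\mathcal R_\lambda(G)=\Omega\big(n\sqrt{(1+\lambda)CT}\big)$.

For a graph $\mathcal H$, let $G(\mathcal H)$ be the following network. Each vertex has a cache and a private user. Each edge has a user adjacent to its two endpoints. The overlap graph of $G(\mathcal H)$ is $\mathcal H$.

**Theorem 3.**

(a) Fix $\gamma\in[\frac12,1]$. For every large $n$, there is a $\gamma$-separable network with $n$ users, $\Delta=2$, and $d$ bounded by an absolute constant, such that for all $C$ and all $\lambda\ge0$,
$$\mathcal R_\lambda(G)=\tilde\Omega\big(n^{e(\gamma)}\sqrt{\lambda CT}\big).$$

(b) There are absolute constants $\delta_0,\eta_0>0$ with the following property. Fix $\delta\ge\delta_0$. Let $\mathcal H$ be a $\delta$-regular graph whose eigenvalues, other than the largest, are at most $\eta_0\delta$ in absolute value. Then $\mathcal R_\lambda(G(\mathcal H))=\tilde\Omega(n^{5/4}\sqrt{\lambda CT})$.

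**Proof outline:** Background requests make the best placements form an error-correcting code. On top of these requests, the adversary adds a signal that stays fixed for a long epoch.

Every codeword has small correlation with every single signal, so moving to another codeword never repays its fetches. PCPs of proximity ensure that leaving the code does not pay either. Yet some codeword is well correlated with the sum of all the signals, and the static oracle chooses it. See Section S7 for the proof.

**Corollary 1.** Take a network from Theorem 3(b), or from Theorem 3(a) with $\gamma=1$, and let $T\ge2Cn^2$. Suppose that, on every request sequence, a policy has expected regret in hits at most $R\le T$ and makes at most $\bar F$ fetches in expectation. Then $R\bar F=\tilde\Omega(n^{5/2}CT)$.

*Proof.* Theorem 3 gives $R+\lambda\bar F\ge A\sqrt\lambda$ with $A=n^{5/4}\sqrt{CT}/\mathrm{polylog}(n)$. Take $\lambda=4R^2/A^2$, which satisfies $(1+\lambda)Cn^2\le T$ for large $n$. Then $\lambda\bar F\ge R$, so $R\bar F\ge A^2/4$. ∎

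## 7 Conclusion and Future Work

We determined the worst-case tradeoff between regret and fetches in bounded-degree caching networks. For fixed capacity, we also determined how it depends on the separator exponent.

Three questions remain. For $\gamma<1$, our bounds differ by a power of $C$ of at most $\sqrt C$. The optimal dependence on large degrees is open. Finally, our adversarial policies come from the minimax theorem, and direct versions that use an offline placement oracle would be valuable.

---

# Supplementary Material

## S1 Preliminary Lemmas

The upper-bound proofs use two conventions. First, the initial placement is treated as free. Its true cost is at most $\lambda mC=O(n\sqrt{\lambda CT})$. Second, a policy may make several moves between two slots. Merging them into one move cannot increase the number of fetches.

The *range* of a function on a finite set is its maximum minus its minimum. The next two lemmas are standard.

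**Lemma 4** (lazy exponential weights [13, 14]). Let $g_1,\dots,g_J:S\to\mathbb R$ be fixed in advance, each with range at most $M$. There is a randomized rule that chooses $s_\tau$ from $g_1,\dots,g_{\tau-1}$ and satisfies, with $s_0=s_1$,
$$\mathbb E\sum_\tau\big[g_\tau(s_\tau)-M\,\mathbb 1(s_\tau\ne s_{\tau-1})\big]\ge\max_s\sum_\tau g_\tau(s)-3M\sqrt{J\ln|S|}.$$

*Proof.* Exponential weights with rate $\eta/M$ has regret at most $M(\ln|S|/\eta+\eta J/8)$. Its distributions satisfy $p_{\tau+1}\ge e^{-\eta}p_\tau$. Consecutive choices can therefore be coupled to differ with probability at most $\eta$. Optimize over $\eta$. ∎

**Lemma 5.** Let $G_1,\dots,G_J:S\to\mathbb R$ be bounded adapted random functions, each with range at most $M$. Let $\bar G_\tau$ be the conditional expectation of $G_\tau$ given the past. For any random $s^*\in S$,
$$\mathbb E\sum_\tau\big(G_\tau(s^*)-\bar G_\tau(s^*)\big)\le M\sqrt{2J\ln|S|}.$$

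*Proof.* Fix $s_0\in S$ and subtract $G_\tau(s_0)$ from $G_\tau$. This preserves the left side and puts all values in $[-M,M]$. By Hoeffding's lemma, each of the $|S|$ martingales is sub-Gaussian with variance proxy $JM^2$. Their expected maximum is at most the stated bound. ∎

## S2 Proof of Lemma 2

Fix a period, and condition on the configuration $y$ that $\pi$ uses in it. Give each user a *home* cache among its neighbors. View each cache as $C$ cells, and order these cells uniformly at random.

Let $p_k=0$ for $k<d\ell$, and let $p_k=(1+1/a)^{k-\theta}$ for $d\ell\le k\le\theta$. Then $p_\theta=1$ and $ap_{d\ell}\le1/T$. For each pair $(i,f)$ with $z(y)^i_f=0$, draw an independent threshold with distribution function $p$.

When the number of requests by $i$ for $f$ in the period reaches this threshold, $\pi'$ writes $f$ into the next cell of the home cache of $i$. At the end of the period, $\pi'$ restores $y$.

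The users of a cache make at most $dB=d\ell C$ requests in the period, and each write accounts for at least $d\ell$ of them. Hence the cells never run out.

The write times do not depend on the cell orders, so each overwritten cell is uniform. The file in that cell therefore receives at most $dB/C=d\ell$ requests in expectation from the users of its cache. Counting these lost hits and two fetches, a write costs at most $d\ell+2\lambda\le a$ in expectation.

Now suppose that a pair with $z(y)^i_f=0$ is requested $X\ge1$ times in the period. Put $X'=\min\{X,\theta\}$. Its expected misses and write cost total at most
$$\sum_{k=1}^{X'}(1-p_{k-1})+ap_{X'}=X'+\sum_{k=1}^{X'}\big[a(p_k-p_{k-1})-p_{k-1}\big]\le X'+\frac1T,$$
because the bracket vanishes unless $k=d\ell$.

The policy $\pi$ misses exactly $X'$ thinned requests of this pair. Summed over all periods, the number of requested pairs is at most $nT$. ∎

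## S3 Proof of Lemma 3

**(A) Combining policies.** Suppose we are given $k$ lookahead policies, none of which ever stores more than $b$ (cache, file) pairs. We claim that some policy, using only their configurations, comes within
$$6\lambda b\sqrt{J\ln k}\tag{2}$$
of the expected net reward of each of them.

Condition on the randomness of the given policies. Let $g_\tau(s)$ be the net reward of policy $s$ in round $\tau$. By lookahead, it is known at the start of the round. Put
$$M=2\lambda b,\qquad g'_\tau(s)=\max\Big\{g_\tau(s),\ \max_{s'}g_\tau(s')-M\Big\}.$$
Then $g'_\tau\ge g_\tau$, and $g'_\tau$ has range at most $M$. Apply Lemma 4 to $g'$.

We end every round $\tau$ in the configuration of $s_\tau$. If $s_\tau\ne s_{\tau-1}$, we begin the round by moving to the previous configuration of $s_\tau$, which costs at most $M$. There are then two cases.

- If $g'_\tau(s_\tau)=g_\tau(s_\tau)$, we imitate $s_\tau$.
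- Otherwise, we move to the previous configuration of a maximizer of $g_\tau$, imitate it for this round, and move to the configuration of $s_\tau$. The two extra moves cost at most $M$ together.

In both cases we earn at least $g'_\tau(s_\tau)$, apart from the cost of changing $s_\tau$. Lemma 4 now gives (2).

**(B) Splitting the catalog.** Let $A$ be a set of files, and let $b\in\{0,\dots,C\}^m$ be a vector of budgets. We construct a policy $\pi(A,b)$ that stores only files of $A$, with at most $b_j$ of them in cache $j$. It competes with the static configurations that obey the same restrictions.

If $|A|=1$, store the file wherever $b_j\ge1$. The regret is zero.

Otherwise, split $A$ into halves $A'$ and $A''$. For each $b'\le b$, run $\pi(A',b')$ and $\pi(A'',b-b')$ side by side. Rewards and fetches add over files, and every comparator is feasible for some $b'$. Combine these at most $(C+1)^m$ policies by (2).

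Since $\|b'\|_1+\|b-b'\|_1=\|b\|_1$, induction bounds the regret by
$$6\lambda\|b\|_1\lceil\log_2|A|\rceil\sqrt{Jm\ln(C+1)}.$$
For the full problem, this is $\tilde O(\lambda nC\sqrt{nJ})$.

**(C) Splitting the network.** Let $U$ be a set of caches whose outside neighbors have frozen contents. We count the rewards of the users adjacent to $U$.

Choose $S\subseteq U$ with $|S|\le w+1$ such that the components of $U\setminus S$ have size at most $|U|/2$. For each filling of $S$, freeze $S$ and recurse on the components. No user is adjacent to two components, so their regrets add.

There are at most $(N+1)^{C(w+1)}$ fillings. Combine the resulting policies by (2), with $b=C|U|$. The recursion has depth $O(\log m)$, and the sets at each depth are disjoint. The total regret is $\tilde O(\lambda nC\sqrt{wCJ})$.

The better of (B) and (C) proves the lemma. ∎

## S4 Proof of Theorem 1

Fix a request distribution, and let $y^*$ be the best configuration in hindsight. The regret in hits equals the misses of the policy minus the misses of $y^*$. Thinning cannot increase the misses of $y^*$. By Lemma 2, it therefore suffices, up to an additive $n$, to compare the base configurations with $y^*$ on the thinned sequence.

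There are $J=\lceil T/L\rceil=O(T/L)$ blocks. Since $y_\tau$ is chosen before block $\tau$,
$$\mathbb E\langle X_\tau,z(y_\tau)\rangle=\mathbb E\langle\bar X_\tau,z(y_\tau)\rangle.$$

We have three bounds:
$$\|X_\tau\|_\infty\le\frac{\theta L}{B}=O\Big(\frac{L\log T}{C}\Big),\qquad\sum_\tau\|X_\tau\|_1\le nT,\qquad\|z(y^*)\|_2^2\le n\Delta C.$$
The differences $X_\tau-\bar X_\tau$ are orthogonal in expectation. By Cauchy–Schwarz,
$$\mathbb E\Big\langle\sum_\tau(X_\tau-\bar X_\tau),z(y^*)\Big\rangle\le\Big(n\Delta C\sum_\tau\mathbb E\|X_\tau\|_2^2\Big)^{1/2}=O\big(n\sqrt{LT\log T}\big).$$

Conditionally on the request sequence, the forecasts are fixed, so Lemma 3 applies to them. The expected regret plus fetch cost is therefore
$$\tilde O\Big(n\sqrt{LT}+\lambda nC\sqrt{WT/L}\Big).$$
Substitute $\lambda C\sqrt W\le L=O\big(C(1+\lambda\sqrt W)\big)$ and apply Lemma 1. ∎

## S5 Proof of Theorem 2

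**(A) A hierarchy of regions.** Add isolated dummy caches so that there are $2^K<2m$ caches in total. The set of all caches is the region of level $K$. We split each level-$k$ region into two regions of $2^{k-1}$ caches, by a balancing argument as in [6].

Any $v$ caches can be ordered so that each prefix has $O(v^\gamma)$ edges to the rest of them. To do so, list a balanced separator first, and then order the components recursively. An edge that crosses a prefix meets a separator on one chain of the recursion. The bounds on the sizes of these separators decay geometrically, and the degrees are bounded.

Order a level-$k$ region in this way, and suppose that $b$ edges leave the region. Slide a window of $2^{k-1}$ consecutive caches from the first half to the second. The two extreme windows together carry all $b$ edges, so some window carries $b/2\pm O(1)$ of them.

Take this window and its complement as the two children. Each has at most $b/2+O(2^{\gamma k})$ leaving edges. Since $\gamma<1$, it follows that every level-$k$ region has $O(2^{\gamma k})$ leaving edges.

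Let $\partial U$ be the set of caches of $U$ with a neighbor outside $U$. At level $0$, put $\partial U=U$. Then $|\partial U|=O(2^{\gamma k})$ at level $k$. Let $\mathcal I_U$ be the set of users all of whose caches lie in $U$.

Level $k$ divides time into blocks of length
$$L_k=2^{\lceil\log_2(\lambda C)+(1-\gamma)k\rceil}.$$
Each level-$k$ block consists of at most two level-$(k-1)$ blocks, and there are $O(T/L_k)$ level-$k$ blocks. Choose a constant $c_1$ such that every level-$k$ region satisfies
$$2\lambda C2^k+d\,|\partial U|\,L_k\le M_k:=c_1\lambda C2^k.\tag{3}$$

**(B) The induction hypothesis.** Fix a request distribution, and let $y^*$ be the best configuration in hindsight. Let $Q_U$ be the total number of hits that $y^*$ gives to $\mathcal I_U$. For a block $I$, let $\mathbb E_I$ denote expectation given the requests before $I$ and all the internal randomness of our policies.

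For each level-$k$ region $U$ and each filling $\beta$ of $\partial U$, we construct a policy for the caches of $U$ that keeps $\beta$ on $\partial U$. Its net reward counts the hits of $\mathcal I_U$ and the fetches in $U$.

We also construct a *credit* $\Phi_{U,\beta}(I)$ for each level-$k$ block $I$, known by the end of $I$. The credits have three properties.

1. The net reward of the policy in $I$ has $\mathbb E_I$-expectation at least $\mathbb E_I\Phi_{U,\beta}(I)$.
2. The function $\beta\mapsto\Phi_{U,\beta}(I)$ has range at most $M_k$.
3. For $\beta^*=y^*|_{\partial U}$, we have $\mathbb E\sum_I\Phi_{U,\beta^*}(I)\ge\mathbb EQ_U-\rho_k$.

Here $\rho_0=0$ and
$$\rho_k=2\rho_{k-1}+O\Big(C\,2^{(\gamma+1/2)k}\sqrt{\lambda T\ln(N+1)}\Big).\tag{4}$$
At level $0$, the policy is static and the credit is its number of hits. Property 2 then follows from (3).

**(C) The induction step.** Let $U$ have children $U'$ and $U''$. Put $A=\partial U'\cup\partial U''$, so that $\partial U\subseteq A$. A user in $\mathcal I_U\setminus(\mathcal I_{U'}\cup\mathcal I_{U''})$ has all its caches in $A$. Call such users *crossing*.

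*Step 1: forecast.* For each filling $\alpha$ of $A$, run the two child policies with boundary contents $\alpha$. For a level-$k$ block $I$, let $G_I(\alpha)$ be the sum of their credits within $I$, plus the hits of the crossing users in $I$. Put $\bar G_I=\mathbb E_IG_I$.

By property 1 and the tower rule, the net reward of this combined policy in $I$ has $\mathbb E_I$-expectation at least $\bar G_I(\alpha)$. Both $G_I$ and $\bar G_I$ have range at most
$$M:=4M_{k-1}+d\,|A|\,L_k=O(\lambda C2^k).$$
There are at most $(N+1)^{C|A|}$ fillings. Define
$$\varepsilon_k=M\sqrt{\lceil T/L_k\rceil\,C|A|\ln(N+1)}=O\Big(C\,2^{(\gamma+1/2)k}\sqrt{\lambda T\ln(N+1)}\Big).$$
For $\alpha^*=y^*|_A$, property 3 and Lemma 5 give
$$\mathbb E\sum_I\bar G_I(\alpha^*)\ge\mathbb EQ_U-2\rho_{k-1}-2\varepsilon_k.$$

*Step 2: learn the separator.* For each $\beta$, apply Lemma 4 with fresh randomness to the functions $\bar G_I$, restricted to the fillings $\alpha$ that extend $\beta$. Let $\alpha_I$ be its choice for block $I$.

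Let $\pi'_\beta$ follow the combined policy for $\alpha_I$ during $I$. When the choice changes, $\pi'_\beta$ first moves to the current state of the new policy, at a cost of at most $\lambda C2^k\le M$. Put
$$\Phi'_\beta(I)=\bar G_I(\alpha_I)-M\,\mathbb 1(\text{the choice changes at }I).$$
This number is known at the start of $I$. It is a lower bound on the $\mathbb E_I$-expectation of the net reward of $\pi'_\beta$ in $I$.

Condition on the requests and on the randomness of the lower levels. This fixes every $\bar G_I$, as well as $\alpha^*$ and $\beta^*$. Lemma 4 therefore gives
$$\mathbb E\sum_I\Phi'_{\beta^*}(I)\ge\mathbb EQ_U-2\rho_{k-1}-5\varepsilon_k.$$

*Step 3: borrow.* Define
$$\Phi_{U,\beta}(I)=\max\Big\{\Phi'_\beta(I),\ \max_{\beta'}\Phi'_{\beta'}(I)-M_k\Big\}.$$
Properties 2 and 3 follow immediately.

The policy for $(U,\beta)$ ends every block in the state of $\pi'_\beta$. If the first term attains the maximum, it imitates $\pi'_\beta$ during $I$.

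Otherwise, let $\beta'$ be a maximizer. The policy moves $U\setminus\partial U$ to the state of $\pi'_{\beta'}$, imitates that policy on those caches during $I$, and then moves to the state of $\pi'_\beta$. The two moves cost at most $2\lambda C2^k$. Keeping $\beta$ instead of $\beta'$ on the boundary loses at most $d|\partial U|L_k$ hits. By (3), property 1 holds.

**(D) Conclusion.** The top region has empty boundary, and its user set contains every user. By properties 1 and 3, the expected regret plus fetch cost of its policy is at most $\rho_K$. Since $\gamma\ge\frac12$, the recursion (4) gives
$$\rho_K=O\Big(KC\,2^{(\gamma+1/2)K}\sqrt{\lambda T\ln(N+1)}\Big).$$
Apply Lemma 1. ∎

## S6 Proof of Proposition 1

Greedily choose $\Omega(n)$ users with pairwise disjoint sets of caches. The other users stay silent.

Consider a chosen user $i$, and put $k=C|\partial^+(i)|$. It issues $J=\lfloor T/L\rfloor\ge k$ runs of length $L=1+\lfloor\lambda\rfloor$. Each run repeats one file, drawn independently and uniformly from $2k$ files.

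The first request of a run is a hit with probability at most $\frac12$. If it is a miss, any later hit in the run requires a fetch during the run, which costs $\lambda\ge L-1$. The expected net reward from this user and its caches is therefore at most $LJ/2$.

The oracle pairs up the $2k$ files and stores the more popular file of each pair. Let $Z$ be the difference between the two run counts of a pair. Then $\mathbb EZ^2=J/k$ and $\mathbb EZ^4\le4(J/k)^2$. Hölder's inequality gives $\mathbb E|Z|\ge\frac12\sqrt{J/k}$.

The expected reward of the oracle is thus at least $LJ/2+L\sqrt{kJ}/4$. The gap is $\Omega(\sqrt{(1+\lambda)CT})$ for each chosen user. ∎

## S7 Proof of Theorem 3

We write $\mathrm{dist}$ for Hamming distance. Part (a) uses two published results.

- **Codes** [27]. For every $k$, there is a map $\mathrm{Enc}$ from $\{\pm1\}^{2^k}$ to words of length $O(2^k)$, computed by a circuit of size $O(2^k)$, whose image has constant relative distance. By prepending the message and repeating, we may assume that $\mathrm{Enc}(u)$ begins with $u$ and that distinct codewords are at distance at least $2^k$. For $k=0$, we take the identity map.
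- **PCPs of proximity** [5, 10]. Let a circuit of size $S$ on $\ell\le S$ inputs accept a nonempty set $\mathcal A$. There is a system of $S\,\mathrm{polylog}(S)$ constraints, each on $O(1)$ input and auxiliary bits, with two properties. Every $a\in\mathcal A$ extends to an assignment that satisfies all constraints. Every extension of an arbitrary $a$ violates at least a fraction $\mathrm{dist}(a,\mathcal A)/(\ell\,\mathrm{polylog}(S))$ of them.

### (A) Testers and flat vectors

Call a multilinear polynomial in $\pm1$ variables *tame* if it has degree at most two, each variable occurs in $O(1)$ monomials, and its nonconstant coefficients are $O(1)$.

**Lemma 6.** For a circuit as above, there is a tame polynomial $P(a,a')$ with $S\,\mathrm{polylog}(S)$ variables such that $P(a,a')\ge\mathrm{dist}(a,\mathcal A)$ always, and $\min_{a'}P(a,a')=0$ for $a\in\mathcal A$. No monomial contains two input variables.

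We call this polynomial a *tester* for $\mathcal A$.

*Proof.* Repeat the constraint system until every assignment violates at least $\mathrm{dist}(a,\mathcal A)$ constraints.

Next, reduce the degrees as in [22]. Replace each occurrence of a variable by a fresh copy. Join the variable and its copies by equality constraints along a bounded-degree multigraph with edge expansion at least $2$.

Consider any assignment, and suppose that $k$ variables in total disagree with the majority of their group. At least $2k$ equalities are violated. The majority assignment has its input within distance $k$ of $a$, so it violates at least $\mathrm{dist}(a,\mathcal A)-k$ of the old constraints. At least $\mathrm{dist}(a,\mathcal A)-2k$ of these are also violated by the actual copies. The total number of violations is therefore still at least $\mathrm{dist}(a,\mathcal A)$.

Finally, write each constraint as a constant-size circuit with fresh gate variables. In $0/1$ variables, use these penalties:

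- $xy-2xz-2yz+3z$ for a gate $z=x\wedge y$;
- $(x+z-1)^2$ for a gate $z=\neg x$;
- $1-z$ for the output $z$.

Each penalty is $0$ when its requirement holds and is at least $1$ otherwise. Sum the penalties and pass to $\pm1$ variables. ∎

Let $D=2^K$ and $\phi=4\sqrt K$. Let $\mathsf H_k$ be the $2^k\times2^k$ Sylvester–Hadamard matrix. A *group* of level $k$ is a dyadic interval of $2^k$ indices. The restriction of a row of $\mathsf H_K$ to a level-$k$ group is, up to sign, a row of $\mathsf H_k$.

Call a sign vector $u$ indexed by a group *flat* if
$$\|\mathsf H_k\,u|_g\|_\infty\le\phi\,2^{k/2}$$
for every $k$ and every level-$k$ group $g$ inside its index set. Restrictions of flat vectors to groups are flat.

For a uniform $u\in\{\pm1\}^D$, flatness consists of $(K+1)D$ conditions. By Hoeffding's inequality, each fails with probability at most $2e^{-8K}$. Hence at least half of all sign vectors are flat.

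### (B) The penalty function

Put
$$\kappa=\frac{1-\gamma}\gamma\in[0,1],\qquad r_k=2^{\lfloor\kappa k\rfloor},\qquad r=r_K,\qquad\mu=\max_{0\le k\le K}r_k2^{-k/2}.$$
Then $\mu=\Theta(\max\{1,D^{\kappa-1/2}\})$. Also $1\le\mu\le\sqrt D$ and $r\le\mu\sqrt D$.

For each group $g\subseteq[D]$ and each *column* $c\in[r]$, take a word of variables $a_{g,c}$. Its length is that of the codewords for messages indexed by $g$.

A level-$k$ *box* consists of a level-$k$ group and a dyadic interval of $r_k$ columns. For $k\ge1$, a box is partitioned into two or four boxes of level $k-1$, its *children*.

Let $b$ be a box of level $k\ge1$, with group $g$ and first column $c$. Let $g'$ and $g''$ be the halves of $g$. Give $b$ a tester $P_b$ on the inputs $(a_{g,c},a_{g',c},a_{g'',c})$, for the set
$$\big\{\big(\mathrm{Enc}(u),\mathrm{Enc}(u|_{g'}),\mathrm{Enc}(u|_{g''})\big):\ u\in\{\pm1\}^g\text{ flat}\big\}.$$
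The fast Walsh–Hadamard transform gives a circuit of size $2^k\mathrm{poly}(K)$ for this set.

Let $a$ now denote an assignment to all variables, including the auxiliary ones. For a row $h$ of $\mathsf H_K$, define
$$P(a)=\sum_bP_b+\sum_g\sum_{c<r}\mathrm{dist}(a_{g,c},a_{g,c+1}),\qquad S_h(a)=\sum_{i\in[D]}\sum_{c\in[r]}h_i\,a_{\{i\},c}.$$
We call the distance terms in $P$ *wire terms*. Each word enters at most two testers, so $P$ is tame. It is also nonnegative.

**Lemma 7.** Every assignment $a$ has a flat *decoding* $u(a)\in\{\pm1\}^D$, and the following hold.

1. For every flat $u\in\{\pm1\}^D$, some assignment has $P=0$ and $S_h=r\langle h,u\rangle$ for all rows $h$.
2. For every assignment $a$ and row $h$, $\ |S_h(a)-r\langle h,u(a)\rangle|\le10\phi\mu P(a)$.
3. Call $a$ *clean* if $P(a)\le D/4$. Two clean assignments with different decodings are at distance at least $rD/2$.

*Proof.* For part 1, set $a_{g,c}=\mathrm{Enc}(u|_g)$ for all $g$ and $c$, and choose the auxiliary variables optimally.

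For a box $b$ of positive level, let $u_b$ be a flat vector whose encoded triple is closest to the inputs of $P_b$. That distance is at most $P_b$. For a level-$0$ box $(\{i\},\{c\})$, let $u_b=a_{\{i\},c}$ and $P_b=0$. Let $u(a)$ be the vector of the top box.

Let $b'$ be a level-$k$ child of $b$, with group $g'$. Let $c'$ and $c$ be the first columns of $b'$ and $b$. Call $b'$ *bad* if $u_{b'}\ne u_b|_{g'}$. For a bad box, the code distance and the triangle inequality give
$$2^k\le P_{b'}+\mathrm{dist}(a_{g',c'},a_{g',c})+P_b.$$
Bound the middle term by the wire terms between $c$ and $c'$, and sum over the bad boxes. Each tester is counted at most five times, and each wire term at most once. Hence
$$\sum_{b'\text{ bad}}2^{\mathrm{level}(b')}\le5P(a).\tag{5}$$

Give each level-$k$ box $b$ with group $g$ the value $r_k\langle h|_g,u_b\rangle$. The level-$0$ values sum to $S_h(a)$, and the top value is $r\langle h,u(a)\rangle$.

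For a box $b$ of level $k+1$, the sum of its children's values minus its own value equals
$$\sum_{b'\text{ child of }b}r_k\big\langle h|_{g'},\ u_{b'}-u_b|_{g'}\big\rangle.$$
Only bad children contribute. By flatness, each contributes at most $2\phi r_k2^{k/2}\le2\phi\mu2^k$ in absolute value. Telescoping over the levels and using (5) proves part 2.

For part 3, let $a$ be clean. The top tester and the wire terms give
$$\mathrm{dist}\big(a_{[D],c},\mathrm{Enc}(u(a))\big)\le P(a)\le D/4$$
in every column $c$. Two clean assignments with different decodings therefore differ in at least $D/2$ places in each of the $r$ columns. ∎

### (C) Stretching the interactions

The *interaction graph* of a tame polynomial joins two variables when they share a monomial. We now make this graph separable, and we make all quadratic coefficients positive.

Choose an integer $p_0=\mathrm{poly}(K)$, with $p_0\ge K$, that has the following property. For each level-$k$ group $g$ and each column, the words and testers in that column that belong to groups inside $g$ have at most $p_02^{k-1}$ variables in total. Put $p=8p_0^2$.

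Replace each quadratic monomial $v\,a_ja_{j'}$ by a path from $j$ to $j'$ through fresh variables. Give every edge of the path the coefficient $|v|$. The length $l$ of the path is chosen as follows.

- For a wire term, $l\in\{p,p+1\}$.
- For a level-$k$ tester, $l\in\{pr_k,pr_k+1\}$.
- In both cases, $l$ is odd if $v>0$ and even if $v<0$.

Minimizing the path terms over the fresh variables gives $v\,a_ja_{j'}-|v|(l-1)$. After we add the constants $|v|(l-1)$, the minimum of the new polynomial over all fresh variables equals the old polynomial. Hence Lemma 7 also holds for the new polynomial, which we call $P$ from now on.

Let $\mathcal H_K$ be its interaction graph. There are $rD/(r_k2^k)$ boxes of level $k$. So $\mathcal H_K$ has bounded degree, at least $KrD$ vertices, and at most $rD\,\mathrm{poly}(K)$ vertices.

**Lemma 8.** Every $V$-vertex subgraph of $\mathcal H_K$ has treewidth at most $2V^\gamma$.

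*Proof.* If $V<p$, the subgraph contains none of the inserted paths in full, so it is a forest.

Otherwise $V^\gamma\ge p_0$. Let $k\le K$ be the largest integer with $p_02^k\le V^\gamma$.

Consider the unstretched graph with the testers above level $k$ removed. It consists of bare paths and one strip for each level-$k$ group. Taking two consecutive columns of a strip as a bag shows that the treewidth is at most $p_02^k\le V^\gamma$. Subdividing edges and attaching pendant paths preserve this bound. If $k=K$, we are done.

If $k<K$, then $2^k>V^\gamma/(2p_0)$. Since $\kappa\gamma=1-\gamma$ and $\kappa\le1$, this gives $r_k\ge V^{1-\gamma}/(4p_0)$. The subgraph therefore contains at most $2V/(pr_k)\le V^\gamma$ complete paths from testers above level $k$. Deleting one edge from each of them leaves a graph of the kind just considered. Each deletion lowers the treewidth by at most one. ∎

Take the largest $K$ for which $G(\mathcal H_K)$ has at most $n$ users. Pad the network to $n$ users with isolated cache–user pairs, whose users stay silent. The network is $\gamma$-separable. Moreover, $D$ and $rD$ are within $\mathrm{polylog}(n)$ factors of $n^\gamma$ and $n$, respectively.

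We will prove that
$$\mathcal R_\lambda(G)=\Omega\Big(\frac{rD}{K}\sqrt{\lambda CT\,\sqrt D/\mu}\Big).\tag{6}$$
We have $\sqrt D/\mu=\Theta(\min\{D^{1/2},D^{1-\kappa}\})$ and $\gamma(1-\kappa)=2\gamma-1$. So (6) is exactly part (a).

If $\lambda\mu\sqrt D<1$, the right side of (6) is $O(n\sqrt{CT})$, and Proposition 1 suffices. We assume from now on that $\lambda\mu\sqrt D\ge1$.

### (D) The request distribution

Let $\Lambda$ be a large constant, depending only on the tameness bounds of $P$. Set
$$\nu=\frac1{4\Lambda C},\qquad\lambda'=\frac\lambda{2\nu},\qquad\epsilon=\frac1{100\phi\mu},\qquad s=\epsilon r\phi\sqrt D,\qquad L=\big\lfloor25\lambda'\mu\sqrt D\big\rfloor.$$
Then
$$L=\Theta(\lambda C\mu\sqrt D),\qquad s\le D/100,\qquad2sL\le\lambda'rD/2.\tag{7}$$
Also $\epsilon r|\langle h,u\rangle|\le s$ for every flat $u$ and every row $h$.

Put $J=\lfloor T/(DL)\rfloor$. We have $J\ge1$, because $DL=O(\lambda CD^2)$ and $D\le n/K$.

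Use $JD$ epochs of $L$ slots each, and make no requests in the remaining slots. The epochs cycle through the rows of $\mathsf H_K$. Epoch $e$ has row $h_e$ and an independent uniform sign $\xi_e$. For a slot $t$ in epoch $e$, define
$$\Psi_t(a)=\xi_e\,\epsilon\,S_{h_e}(a)-P(a)=\text{const}-\sum_{\{j,j'\}}v_{jj'}a_ja_{j'}+\sum_jb_{t,j}a_j.$$
The first sum is over the edges of $\mathcal H_K$. We have $0<v_{jj'}=O(1)$ and $|b_{t,j}|=O(1)$. Write $v_j=\sum_{j'}v_{jj'}$.

We use $2C$ files, indexed by $f=(l,\sigma)\in[C]\times\{\pm1\}$. Given the signs $\xi$, requests are independent across users and slots.

- The user of edge $\{j,j'\}$ requests each of these files with probability $4\nu v_{jj'}$.
- The private user of cache $j$ requests $(l,\sigma)$ with probability $\nu(\Lambda-2v_j+2\sigma b_{t,j})$.

For large $\Lambda$, each user's probabilities are nonnegative and sum to at most one. With the remaining probability, the user is silent.

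A configuration $y$ defines one assignment for each file $f=(l,\sigma)$, namely $a^f_j=\sigma(2y^j_f-1)$. We have the identities
$$\max\{y^j_f,y^{j'}_f\}=\frac{y^j_f+y^{j'}_f}2+\frac{1-a^f_ja^f_{j'}}4,\qquad2\sigma y^j_f=a^f_j+\sigma.$$
Substitute them into the expected number of hits. The terms $2v_jy^j_f$ cancel between edge users and private users. The terms $\sigma b_{t,j}$ cancel in the sum over $\sigma$. What remains is
$$\mathbb E[q(x_t,y)\mid\xi]=c_0+\nu\Lambda\sum_{j,f}y^j_f+\nu\sum_f\Psi_t(a^f).\tag{8}$$
Here $c_0$ does not depend on $y$, $t$ or $\xi$. The sums run over the caches of $\mathcal H_K$ and the $2C$ files.

The first two terms of (8) are largest when every cache holds $C$ of these files. Let $Q_0$ be that largest value, summed over all slots of the epochs.

### (E) Upper-bounding the net reward of any online policy

Fix a file $f$, and let $a_t$ be its assignment at slot $t$. Let $\hat u_t$ be the decoding of the latest clean assignment up to and including slot $t$. Before the first clean slot, let $\hat u_t$ be a fixed flat vector. We claim that, in epoch $e$,
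$$\Psi_t(a_t)\le\xi_e\,\epsilon r\langle h_e,\hat u_t\rangle.\tag{9}$$
Indeed, Lemma 7(2) gives
$$\Psi_t(a_t)\le\xi_e\,\epsilon r\langle h_e,u(a_t)\rangle-0.9P(a_t).$$
If $a_t$ is clean, this proves (9). Otherwise $\Psi_t(a_t)\le s-0.225D\le-s$ by (7), and (9) again follows.

The value of $\hat u$ just before epoch $e$ is independent of $\xi_e$. Substituting that value into the right side of (9) gives a term with mean zero. If $\hat u$ changes during the epoch, the substitution alters the total for the epoch by at most $2sL$. Hence
$$\mathbb E\sum_t\Psi_t(a_t)\le2sL\cdot\mathbb E[\text{number of changes of }\hat u].$$

Every change except possibly the first occurs between two consecutive clean slots with different decodings. By Lemma 7(3), each such change requires at least $rD/2$ flips of variables, and these flips occur in disjoint time intervals. By (7),
$$\mathbb E\Big[\sum_t\Psi_t(a_t)-\lambda'\sum_t\mathrm{dist}(a_t,a_{t-1})\Big]\le2sL.$$

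The caches start empty, so evictions never outnumber fetches. The number of flips over all files is therefore at most $2F$. Sum the last inequality over the $2C$ files, multiply by $\nu$, and use (8) together with $2\nu\lambda'=\lambda$. This gives
$$\mathbb E[\text{net reward}]\le Q_0+2C\nu\cdot2sL.\tag{10}$$

### (F) Lower-bounding the reward of the static oracle

Let $Z_i$ be the sum of the $J$ signs attached to row $i$. Define
$$\psi(Z)=\max_{u\text{ flat}}\langle Z,\mathsf H_Ku\rangle.$$

Take a maximizing $u$, and let $a$ be its assignment from Lemma 7(1). In cache $j$, store the $C$ files $(l,a_j)$, $l\in[C]$. Every cache is then full, and $a^f=a$ for every file. By (8),
$$\mathbb E\max_y\sum_tq(x_t,y)\ge Q_0+2C\nu\cdot L\epsilon r\,\mathbb E\psi(Z).\tag{11}$$

The function $\psi$ is convex and positively homogeneous. It is nonnegative, since $-u$ is flat whenever $u$ is. Let $\zeta$ be a uniform sign vector, and let $\omega$ be a standard Gaussian vector in $\mathbb R^D$. We use three estimates.

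1. The vector $Z$ has the law of $(\zeta_i|Z_i|)_i$. By Jensen's inequality, $\mathbb E\psi(Z)\ge\mathbb E|Z_1|\cdot\mathbb E\psi(\zeta)=\Omega(\sqrt J)\,\mathbb E\psi(\zeta)$.
2. The map $t\mapsto\mathbb E\psi((t_i\zeta_i)_i)$ is convex on $[-1,1]^D$, and it equals $\mathbb E\psi(\zeta)$ at every vertex. Hence $\mathbb E\psi(\omega)\le\mathbb E\|\omega\|_\infty\,\mathbb E\psi(\zeta)=O(\sqrt K)\,\mathbb E\psi(\zeta)$.
3. The vector $\mathsf H_K^\top\omega$ has independent $\mathcal N(0,D)$ entries. Its sign vector is uniform and independent of the magnitudes, and it is flat with probability at least $\frac12$. Hence $\mathbb E\psi(\omega)\ge\frac12\mathbb E\|\mathsf H_K^\top\omega\|_1=\Omega(D^{3/2})$.

Together, these give $\mathbb E\psi(Z)=\Omega(D^{3/2}\sqrt{J/K})$.

Subtract (10) from (11). For large $D$, the term $2sL=2L\epsilon r\phi\sqrt D$ is negligible compared with $L\epsilon r\,\mathbb E\psi(Z)$. Since $2C\nu=1/(2\Lambda)$ and $J\ge T/(2DL)$,
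$$\mathcal R_\lambda(G)=\Omega\big(L\epsilon rD^{3/2}\sqrt{J/K}\big)=\Omega\big(\epsilon rD\sqrt{LT/K}\big).$$
Substituting $\epsilon$ and $L$ gives (6). This proves part (a).

### (G) Expanders

We use the subdivision theorem of Draganić, Krivelevich and Nenadov [11], combined with the expander mixing lemma. It gives the following statement. For each degree bound, there are $\delta_0,\eta_0,\alpha>0$ such that every large $m$-vertex graph $\mathcal H$ as in part (b) contains every graph with these two properties:

- it has at most $\alpha m$ vertices;
- it arises from a graph obeying the degree bound by replacing each edge with a path of length at least $\ln m$.

The path lengths may be prescribed edge by edge.

Take $\gamma=1$, and take the largest $K$ for which $\mathcal H_K$ has at most $\alpha m$ vertices. Then $K=\Theta(\log m)$ and $D=\tilde\Omega(m)$. All inserted paths have length at least $8K^2\ge\ln m$. Hence $\mathcal H$ contains a copy of $\mathcal H_K$.

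Use the requests of (D) on this copy, and keep all other users silent. The active users are adjacent only to caches of the copy, so the proof of (6) applies unchanged. This proves part (b). ∎
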